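\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the linear equations for universal optimality under interference models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng [\textit{Ann. Statist.} \textbf{43} (2015) 501--518] characterized the
universally optimal designs under the interference model by linear equations
in the sequence proportions. This paper gives a short, self-contained proof
for every block size $k\geq3$, every number of treatments $t\geq2$ and every
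positive definite within-block covariance matrix. The equations are first
shown to have a solution, and Pythagoras' theorem then forces every optimal
design to satisfy them. The proof needs neither the concavity of the Schur
complement, nor its equality case, nor a nonsingular information matrix for
the neighbor effects. It therefore also covers the undirectional model,
circular designs and any number of sets of neighbor effects.
\end{abstract}

\section{Introduction}\label{sec1}
In a field trial, the yield of a plot may depend on the treatments given to
the adjacent plots. The interference model accounts for this through left and
right neighbor effects. For blocks without guard plots, Kunert and Martin
(2000) found optimal designs with block size $3$ or $4$, and Kunert and
Mersmann (2011) treated larger blocks. The main theorem of Zheng (2015),
Theorem~3 there, describes \emph{all} universally optimal approximate designs,
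symmetric or not, by linear equations of the kind that Kushner (1997)
introduced for crossover designs.

Zheng's proof follows Kushner's. An optimal design is mixed with a symmetric
optimal design, and the equality case in the concavity of the Schur complement
gives two identities between Moore--Penrose inverses. These are solved by
inverting the information matrix of the neighbor effects, which takes two
positive definiteness lemmas. The support is located by a separate argument.
Hedayat, Xu and Zheng (2017) take the same route for two-dimensional blocks.
Optimality conditions for circular designs were given by Zheng, Ai and Li
(2017) and Kong, Zhang and Zheng (2022). In the latter paper, positive
definiteness fails for some sequences, and an additional theorem is used to
exclude singular designs.

This paper reverses the order of the argument. We first find one solution of
the equations, without computing any information matrix. We then write the
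loss of trace of an arbitrary design as a sum of two nonnegative terms. One
vanishes exactly under the support condition, and the other exactly under the
equations for the neighbor effects. The mixed design, the equality case and
the matrix inversion all drop out.

Several ingredients are borrowed, although all are proved below. The quadratic
functions, their minimax point and the symmetrization of a design come from
Kushner (1997). The convex hull step in Lemma~\ref{lem:solve} also occurs in
the proof of Theorem~2 of Zheng (2015). The inequality in
Lemma~\ref{lem:gap} is Kushner's bound, an instance of the extremal
representation of information matrices; see Gaffke (1987) and Bailey and
Druilhet (2014). Reading optimality conditions off an attained bound is the
usual complementary slackness idea, as in Chapter~7 of Pukelsheim (1993). The
sufficiency proof ends with the averaging argument of Kiefer (1975).

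Fix $k\geq3$ and $t\geq2$, and let $\cS=\{1,\ldots,t\}^k$ be the set of block
sequences. For $s\in\cS$, let $T_s$ be the $k\times t$ zero--one matrix whose
$j$th row indicates the treatment on plot $j$. Put $L_s=HT_s$ and
$R_s=H'T_s$, where the $k\times k$ matrix $H$ has ones in positions $(j+1,j)$
and zeros elsewhere. If block $i$ receives $s$, its response vector is
\begin{equation}\label{eq:model}
Y_i=(\mu+\beta_i)1_k+T_s\tau+L_s\lambda+R_s\rho+\varepsilon_i .
\end{equation}
The direct effects $\tau$ are of interest. The mean $\mu$, the block effects
$\beta_i$ and the neighbor effects $\lambda,\rho$ are nuisance parameters. The
vectors $\varepsilon_i$ are uncorrelated, with mean zero and a common positive
definite covariance matrix $\Sigma$.

Write $B_t=I_t-1_t1_t'/t$ and $\|A\|^2=\tr(A'A)$. The matrix
\[
\tilde B=\Sigma^{-1}-\Sigma^{-1}1_k1_k'\Sigma^{-1}/(1_k'\Sigma^{-1}1_k)
\]
is nonnegative definite, and its kernel is spanned by $1_k$. With
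$W=\tilde B^{1/2}$, define
\[
G_{s0}=WT_s,\qquad G_{s1}=WL_s,\qquad G_{s2}=WR_s,\qquad N_s=(G_{s1}\,|\,G_{s2}),
\]
\[
E_{s00}=G_{s0}'G_{s0},\qquad E_{s01}=E_{s10}'=G_{s0}'N_s,\qquad E_{s11}=N_s'N_s .
\]
Since $T_s1_t=1_k$, we have $G_{s0}1_t=0$, that is, $G_{s0}B_t=G_{s0}$.

A \textit{measure} is a probability vector $\xi=(p_s,s\in\cS)$. Its support is
denoted by $\cV_\xi$, and the set of all measures by $\cP$. Let
$E_{\xi ij}=\sum_sp_sE_{sij}$. A design with $n$ blocks and sequence
proportions $\xi$ has information matrix $nC_\xi$ for $\tau$, where
\[
C_\xi=E_{\xi00}-E_{\xi01}E_{\xi11}^-E_{\xi10}.
\]
This matrix is nonnegative definite with zero row sums. Following Kiefer
(1975), $\xi$ is \textit{universally optimal} if it maximizes $\Phi(C_\xi)$
over $\cP$ for every real function $\Phi$ on such matrices with these
properties:
\begin{itemize}
\item[(C.1)] concavity;
\item[(C.2)] $\Phi(\Pi'C\Pi)=\Phi(C)$ whenever $\Pi$ is a permutation matrix;
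\item[(C.3)] $\Phi(bC)\leq\Phi(C)$ whenever $0<b\leq1$.
\end{itemize}
The last inequality then holds for $b=0$ too, because
$\Phi(0)\leq2\Phi(C/2)-\Phi(C)\leq\Phi(C)$. Criteria that equal $-\infty$ on
all matrices of rank below $t-1$ can be admitted without changing any proof.

Section~\ref{sec2} constructs a symmetric solution of the equations, and
Section~\ref{sec3} completes the proof of the theorem. Section~\ref{sec4}
carries it over to the undirectional model and others. Section~\ref{sec5}
gives an example.

\section{A symmetric measure}\label{sec2}
For $x=(x_1,x_2)'\in\R^2$, let
\[
q_s(x)=\|(G_{s0}+x_1G_{s1}+x_2G_{s2})B_t\|^2,\qquad
q_\xi(x)=\sum_{s\in\cS}p_sq_s(x),\qquad r(x)=\max_{s\in\cS}q_s(x).
\]
Expanding the square shows that these are the functions so denoted by Zheng
(2015). The first lemma is needed only to define the point $x^*$.

\begin{lemma}\label{lem:unique}
The function $r$ has a unique minimizer $x^*$.
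\end{lemma}

\begin{proof}
It suffices to show that the quadratic part of each $q_s$ is positive
definite, for then $r$ is strictly convex and tends to infinity with $\|x\|$.
If this part vanishes at $x$, all rows of $(x_1L_s+x_2R_s)B_t$ are equal. As
in Zheng (2015), we look at rows $1$, $2$ and $k$. Writing $u_j$ for row $j$
of $T_sB_t$, we get
\[
x_2u_2=x_1u_1+x_2u_3=x_1u_{k-1}.
\]
All $u_j$ have the same positive length, so $|x_1|=|x_2|$. If $x\neq0$, then
$u_1=\pm(u_2-u_3)$ is an integer vector. But $u_1$ has an entry $1-1/t$.
\end{proof}

Define
\[
\cT=\{s\in\cS:q_s(x^*)=r(x^*)\},\qquad
y^*=\max_{\xi\in\cP}\min_{x}q_\xi(x),
\]
and
\begin{equation}\label{eq:Z}
Z_s=(G_{s0}+x_1^*G_{s1}+x_2^*G_{s2})B_t=G_{s0}+N_s(x^*\otimes B_t).
\end{equation}
For $i=0,1,2$, put $M_{si}=G_{si}'Z_s$ and $M_{\xi i}=\sum_sp_sM_{si}$. Since
$Z_sB_t=Z_s$, these matrices have zero row sums, and
\begin{equation}\label{eq:traces}
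\nabla q_s(x^*)=2(\tr M_{s1},\tr M_{s2})',\qquad
q_s(x^*)=\tr M_{s0}+x_1^*\tr M_{s1}+x_2^*\tr M_{s2}.
\end{equation}

We shall twice average a $t\times t$ matrix $M$ over all permutation matrices:
\begin{equation}\label{eq:average}
\frac1{t!}\sum_\Pi\Pi'M\Pi=\frac{\tr M}{t-1}\,B_t\qquad\mbox{if }M1_t=0.
\end{equation}
Indeed, the average has the form $aI_t+b1_t1_t'$, annihilates $1_t$ and has
the same trace as $M$.

\begin{lemma}\label{lem:solve}
We have $y^*=r(x^*)$, and some measure $\xi$ satisfies
\begin{equation}\label{eq:system}
M_{\xi0}=y^*B_t/(t-1),\qquad M_{\xi1}=M_{\xi2}=0,\qquad \cV_\xi\subset\cT.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the shortest vector in the convex hull of
$\{\nabla q_s(x^*):s\in\cT\}$, so that $g'\nabla q_s(x^*)\geq\|g\|^2$ for
$s\in\cT$. If $g\neq0$, a small step from $x^*$ in the direction $-g$ lowers
every $q_s$ with $s\in\cT$ and keeps the others below $r(x^*)$. This is
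impossible. Hence $\nabla q_\eta(x^*)=0$ for some measure $\eta$ supported in
$\cT$.

By convexity, $\min_xq_\eta(x)=q_\eta(x^*)=r(x^*)$, while
$\min_xq_\xi(x)\leq q_\xi(x^*)\leq r(x^*)$ for every $\xi$. Thus $y^*=r(x^*)$.
By (\ref{eq:traces}), the traces of $M_{\eta0},M_{\eta1},M_{\eta2}$ are
$y^*,0,0$.

Relabeling the treatments in $s$ replaces each $G_{si}$ by $G_{si}\Pi$ for a
permutation matrix $\Pi$. As $\Pi$ commutes with $B_t$, this preserves $q_s$,
and hence $\cT$, and replaces $M_{si}$ by $\Pi'M_{si}\Pi$. By
(\ref{eq:average}), the average of the $t!$ relabelings of $\eta$ satisfies
(\ref{eq:system}).
\end{proof}

\section{The linear equations system: Necessity and sufficiency}\label{sec3}
The next lemma connects (\ref{eq:system}) with the information matrix of an
arbitrary measure.

\begin{lemma}\label{lem:gap}
Every measure satisfies $\tr C_\xi\leq y^*$. Equality holds if and only if
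$M_{\xi1}=M_{\xi2}=0$ and $\cV_\xi\subset\cT$, and in that case
$C_\xi=M_{\xi0}$.
\end{lemma}

\begin{proof}
Stack the matrices $\sqrt{p_s}\,G_{s0}$, $s\in\cS$, vertically to form $G$.
Form $N$ from $\sqrt{p_s}\,N_s$ and $Z$ from $\sqrt{p_s}\,Z_s$ in the same
way. Let $P=N(N'N)^-N'$ be the orthogonal projector onto the column space of
$N$. By (\ref{eq:Z}), $(I-P)Z=(I-P)G$, so
\begin{equation}\label{eq:C}
C_\xi=G'(I-P)G=G'(I-P)Z=Z'(I-P)Z.
\end{equation}
Thus $\tr C_\xi=\|Z\|^2-\|PZ\|^2$. Since $\|Z\|^2=q_\xi(x^*)$, this reads
\begin{equation}\label{eq:gap}
y^*-\tr C_\xi=\sum_{s\in\cS}p_s\,[\,y^*-q_s(x^*)\,]+\|PZ\|^2.
\end{equation}
As $y^*=r(x^*)$, the sum is nonnegative, and it is zero exactly when
$\cV_\xi\subset\cT$. The last term is zero exactly when $N'Z=0$, that is,
$M_{\xi1}=M_{\xi2}=0$. When $PZ=0$, (\ref{eq:C}) gives $C_\xi=G'Z=M_{\xi0}$.
\end{proof}

\begin{theorem}[Zheng (2015), Theorem 3]\label{thm:main}
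The universally optimal measures are exactly those $\xi=(p_s,s\in\cS)\in\cP$
for which
\begin{align}
\sum_{s\in\cT}p_s[E_{s00}+E_{s01}(x^*\otimes B_t)]&=y^*B_t/(t-1),\label{eq:a}\\
\sum_{s\in\cT}p_s[E_{s10}+E_{s11}(x^*\otimes B_t)]&=0,\label{eq:b}\\
\sum_{s\notin\cT}p_s&=0.\label{eq:c}
\end{align}
\end{theorem}

\begin{proof}
By (\ref{eq:Z}), the two brackets are $G_{s0}'Z_s$ and $N_s'Z_s$, so
(\ref{eq:a})--(\ref{eq:c}) is the system (\ref{eq:system}). By
Lemma~\ref{lem:gap}, this system holds if and only if $C_\xi=C^*$, where
$C^*=y^*B_t/(t-1)$. By Lemma~\ref{lem:solve}, some measure has information
matrix $C^*$.

\textit{Necessity.} The $E$-criterion
$\Phi(C)=\min\{v'Cv:v'1_t=0,\ \|v\|=1\}$ satisfies (C.1)--(C.3). So if $\xi$
is universally optimal, each of the $t-1$ eigenvalues of $C_\xi$ on
$1_t^\perp$ is at least $\Phi(C^*)=y^*/(t-1)$. Their sum is at most $y^*$ by
Lemma~\ref{lem:gap}. Hence all equal $y^*/(t-1)$, and $C_\xi=C^*$.

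\textit{Sufficiency.} Let $\Phi$ satisfy (C.1)--(C.3), and let $\eta$ be any
measure. Then
\[
\Phi(C_\eta)\leq\Phi\Bigl(\frac{\tr C_\eta}{t-1}\,B_t\Bigr)\leq\Phi(C^*).
\]
The first step uses (C.1), (C.2) and (\ref{eq:average}), and the second uses
(C.3) and $0\leq\tr C_\eta\leq y^*$. So a measure with $C_\xi=C^*$ is
universally optimal.
\end{proof}

\begin{remark}
The proof also shows what each equation does. Equations (\ref{eq:b}) and
(\ref{eq:c}) characterize the measures of maximal trace, and (\ref{eq:a})
selects those among them whose information matrix is completely symmetric.
Since necessity used only the $E$-criterion, every $E$-optimal measure is
universally optimal.
\end{remark}

\section{Undirectional and other interference models}\label{sec4}
Let $H_1,\ldots,H_m$ be arbitrary $k\times k$ matrices, and replace
(\ref{eq:model}) by
\begin{equation}\label{eq:general}
Y_i=(\mu+\beta_i)1_k+T_s\tau+\sum_{j=1}^mH_jT_s\lambda_j+\varepsilon_i,
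\end{equation}
with nuisance vectors $\lambda_1,\ldots,\lambda_m\in\R^t$. Put
$G_{sj}=WH_jT_s$ for $1\leq j\leq m$, $N_s=(G_{s1}|\cdots|G_{sm})$ and
$q_s(x)=\|G_{s0}+N_s(x\otimes B_t)\|^2$ for $x\in\R^m$. The remaining
definitions are unchanged. The function $r$ may now have many minimizers.

\begin{theorem}\label{thm:general}
Under model (\ref{eq:general}), $r$ attains its minimum, and the minimum is
$y^*$. For any minimizer $x^*$, with the corresponding set $\cT$, and any
measure $\xi$, the following are equivalent.
\textup{(i)} $\xi$ is universally optimal.
\textup{(ii)} $C_\xi=y^*B_t/(t-1)$.
\textup{(iii)} Equations (\ref{eq:a})--(\ref{eq:c}) hold.
\end{theorem}

\begin{proof}
Let $K=\{x:N_s(x\otimes B_t)=0\mbox{ for all }s\}$. The function $r$ is
continuous, is invariant under translations by $K$, and tends to infinity with
$\|x\|$ on $K^\perp$. So it attains its minimum. The proofs of
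Lemmas~\ref{lem:solve} and~\ref{lem:gap} and Theorem~\ref{thm:main} use only
that $x^*$ minimizes $r$, that $G_{s0}1_t=0$, and that relabeling sends
$G_{sj}$ to $G_{sj}\Pi$. They therefore apply with the indices $1,\ldots,m$ in
place of $1,2$.
\end{proof}

\begin{remark}
The choice $m=1$, $H_1=H+H'$ is the undirectional model $\lambda=\rho$, and
gives Theorem~4 of Zheng (2015). If $D$ is the cyclic shift of order $k$, then
$H_1=D$, $H_2=D'$ corresponds to circular designs for direct effects. The
choice $H_1=D-I_k$, $H_2=D'-I_k$ gives the equations for total effects in
Section~3.1 of Kong, Zhang and Zheng (2022), with no need to exclude singular
designs first.
\end{remark}

\section{An example}\label{sec5}
Consider model (\ref{eq:model}) with $(k,t)=(4,2)$ and $\Sigma=I_4$. Code $s$
by $a=T_s(1,-1)'\in\{-1,1\}^4$, and put $\phi=a_1a_2+a_2a_3+a_3a_4$. Then
$q_s(0)=2-(1_4'a)^2/8$, which is largest for the six sequences with $1_4'a=0$.
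For these, $\nabla q_s(0)=(\phi,\phi)'$. The gradients for $(1\,1\,2\,2)$ and
$(1\,2\,2\,1)$ cancel, so $x^*=0$, $y^*=2$, and $\cT$ consists of the six
sequences. On $\cT$,
\[
M_{s0}=2B_2,\qquad
M_{s1}=\frac14\binom{\phi-a_1}{-\phi-a_1}(1,-1),\qquad
M_{s2}=\frac14\binom{\phi-a_4}{-\phi-a_4}(1,-1).
\]
A measure is thus universally optimal if and only if it is supported in $\cT$
and gives $\phi$, $a_1$ and $a_4$ mean zero. The condition on $\phi$ is the
one found for pseudo symmetric designs in Section~6 of Zheng (2015). The four
blocks $(1\,1\,2\,2)$, $(1\,1\,2\,2)$, $(2\,2\,1\,1)$, $(2\,1\,2\,1)$ meet all
three conditions, and so form a universally optimal design that is not
invariant under relabeling.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item \textsc{Bailey, R. A.} and \textsc{Druilhet, P.} (2014). Optimal
cross-over designs for full interaction models. \textit{Ann. Statist.}
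\textbf{42} 2282--2300.

\item \textsc{Gaffke, N.} (1987). Further characterizations of design
optimality and admissibility for partial parameter estimation in linear
regression. \textit{Ann. Statist.} \textbf{15} 942--957.

\item \textsc{Hedayat, A. S.}, \textsc{Xu, H.} and \textsc{Zheng, W.} (2017).
Universally optimal designs for the two-dimensional interference model.
arXiv:1705.08074.

\item \textsc{Kiefer, J.} (1975). Construction and optimality of generalized
Youden designs. In \textit{A Survey of Statistical Design and Linear Models}
(J. N. Srivastava, ed.) 333--353. North-Holland, Amsterdam.

\item \textsc{Kong, X.}, \textsc{Zhang, X.} and \textsc{Zheng, W.} (2022).
Circular designs for total effects under interference models.
arXiv:2206.00521.

\item \textsc{Kunert, J.} and \textsc{Martin, R. J.} (2000). On the
determination of optimal designs for an interference model.
\textit{Ann. Statist.} \textbf{28} 1728--1742.

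\item \textsc{Kunert, J.} and \textsc{Mersmann, S.} (2011). Optimal designs
for an interference model. \textit{J. Statist. Plann. Inference} \textbf{141}
1623--1632.

\item \textsc{Kushner, H. B.} (1997). Optimal repeated measurements designs:
The linear optimality equations. \textit{Ann. Statist.} \textbf{25}
2328--2344.

\item \textsc{Pukelsheim, F.} (1993). \textit{Optimal Design of Experiments}.
Wiley, New York.

\item \textsc{Zheng, W.} (2015). Universally optimal designs for two
interference models. \textit{Ann. Statist.} \textbf{43} 501--518.
arXiv:1405.6257.

\item \textsc{Zheng, W.}, \textsc{Ai, M.} and \textsc{Li, K.} (2017).
Identification of universally optimal circular designs for the interference
model. \textit{Ann. Statist.} \textbf{45} 1462--1487.
\end{list}

\end{document}
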